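\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\widetilde{tr}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On a short proof of the weak disorder expansion of the density of states for Poisson random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischer, Hasler and Koberstein expand the averaged trace of the resolvent of a Schr\"odinger operator with a weak Poisson potential to all orders. We give short proofs of their error estimate and of the existence of boundary values of the coefficients. The first uses one Schatten norm bound and no graph expansion. The second uses a real scaling identity and needs no analyticity of the profile. Our error bound holds in every box. It implies the original bound in infinite volume, and whenever the side length is at least the inverse distance of the spectral parameter from the real axis. The original statement places no such condition on the box, and we show that without one it is false.
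\end{abstract}

\section{Introduction}

A quantum particle in an amorphous medium is commonly modelled by an operator $H=H_0+\lambda V$, where $H_0$ is the kinetic energy and $V$ is a sum of randomly weighted bumps centred at Poisson points. The density of states of $H$ is determined by the averaged trace per unit volume of $\Im(H-E-i\eta)^{-1}$. Bounds of Wegner type \cite{Weg81} deteriorate as $\lambda\downarrow0$, so at weak disorder one tries instead to compare $H$ with $H_0$, cf.\ \cite{Sch04}. A norm estimate of the Neumann series requires $\eta\gg\lambda$. For a centred potential, cancellations should extend this range to $\eta\gg\lambda^2$.

This is the subject of the paper \cite{FHK26} by Fischer, Hasler and Koberstein, which has two main results. The first says that the infinite volume coefficients of the series have boundary values at positive energies. It is proved by complex dilation. The second estimates the remainder at every order. Its proof builds on \cite{ESY08} and on earlier work of Hasler and Koberstein. One writes the remainder in momentum space as a sum over partitions, solves the momentum constraints of each partition, and integrates the free momenta inductively. A separate bound on the full resolvent is obtained by Neumann bracketing. The subsequent paper \cite{FH26} uses the same kind of expansion on the lattice.

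In this paper we prove both results by shorter arguments. For the remainder, let $R$ be the free resolvent. H\"older's inequality reduces all orders to the single operator $X=|R|^{1/2}V|R|^{1/2}$. Given the Poisson points, $X$ is a sum of independent centred terms, so it is controlled by the sum of their squares. By the Cauchy--Schwarz inequality, that sum is at most a logarithm times $|R|^{1/2}W|R|^{1/2}$ in a large box, where $W$ is a positive potential. For the latter operator no cancellation is needed. For the coefficients, scaling turns derivatives in the spectral parameter into derivatives of the profile. All derivatives of a coefficient therefore obey the same power bound near the real axis, and this forces them to be bounded.

One point of the statement has to be corrected. In \cite{FHK26} the error estimate is asserted for all side lengths $L\ge L_0$, with $L_0$ independent of $\eta$. This fails at eigenvalues of the periodic Laplacian, see Proposition \ref{prop:counter}. We prove a bound for all $L\ge1$ which contains a finite size term. For $L\ge\eta^{-1}$ it is stronger than the original one.

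Let us say which ideas are borrowed. Controlling the Born series through $R^{1/2}VR^{1/2}$ goes back to Bourgain \cite{Bou02}, and related estimates appear in \cite{SSW02}. The work closest in method is that of Black, Drogin and Hern\'andez \cite{BDH25}. They replace graph expansions of the Dyson series by the noncommutative Khintchine inequality \cite{Lus86}, and they remark that it also applies to Bourgain's operator. Their bounds are in operator norm, concern potentials cut off to a ball, and grow with the radius. Here we use averaged Schatten norms per unit volume and the comparison with $W$. These remove the growth with the volume and accommodate overlapping bumps and unbounded weights. We prove the Khintchine inequality that we need in full, by the exchangeable pair argument of \cite{Mac14}. The use of dilations for the coefficients is taken from \cite{FHK26}. That real dilations can replace complex ones is familiar from Mourre theory \cite{JMP84}.

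The paper is organized as follows. Section \ref{sec:model} contains the model and the results, and Section \ref{sec:asymp} derives the asymptotic expansion from them. Section \ref{sec:moments} recalls the moments of a Poisson potential. Sections \ref{sec:limit} and \ref{sec:boundary} treat the coefficients. Section \ref{sec:error}, which is independent of those two, proves the error estimate. The appendices contain an elementary lattice sum and the counterexample.

\section{Model and Statements of Main Results}\label{sec:model}

Let $d\le3$ and $L\ge1$. We write $\Lambda_L=[-L/2,L/2)^d$, $\Lambda_L^*=(L^{-1}\Z)^d$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
\[
\int_{\Lambda_L^*}f(p)\,dp=L^{-d}\sum_{p\in\Lambda_L^*}f(p),\qquad \ntr=L^{-d}\tr .
\]
The functions $\varphi_p(x)=L^{-d/2}e^{2\pi ip\cdot x}$, $p\in\Lambda_L^*$, form an orthonormal basis of $L^2(\Lambda_L)$. The kinetic energy is defined by $H_0\varphi_p=\nu(p)\varphi_p$ with $\nu(p)=|p|^2/2$.

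Let $B$ be a real Schwartz function on $\R^d$, and let $B_\#$ be the periodic extension of $B|_{\Lambda_L}$. The potential is
\[
V=\sum_{\gamma=1}^Mv_\gamma B_\gamma,\qquad B_\gamma(x)=B_\#(x-y_\gamma).
\]
Here $M$ is Poisson distributed with mean $L^d$, the $y_\gamma$ are uniform in $\Lambda_L$, and the real weights $v_\gamma$ are identically distributed with finite moments $m_k=\E v_\gamma^k$ of all orders. All these variables are independent. We put
\[
R=(H_0-z)^{-1}\quad(z\notin[0,\infty)),\qquad G=(H_0+\lambda V-z)^{-1}\quad(z\notin\R,\ \lambda\ge0).
\]

We record an elementary fact. Since $d\le3$, a comparison with integrals over cubes of side $1/L$ gives
\begin{equation}\label{eq:riemann}
\sup_{L\ge1}\int_{\Lambda_L^*}\langle p\rangle^{-4}dp<\infty,\qquad
\lim_{L\to\infty}\int_{\Lambda_L^*}f(p)\,dp=\int_{\R^d}f(p)\,dp
\end{equation}
for continuous $f=O(\langle p\rangle^{-4})$. In particular $R$ is Hilbert--Schmidt, and so is $G=R-\lambda GVR$. Thus $\Im R=(\Im z)R^*R$, $\Im G=(\Im z)G^*G$, and $R(VR)^n$ for $n\ge1$ are trace class. Since $\|V\|_\infty\le\|B\|_\infty\sum_\gamma|v_\gamma|$ has moments of all orders, we may define
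\[
F_L(\lambda,z)=\E\ntr\Im G,\qquad a_{n,L}(z)=\E\ntr\Im\big(R(VR)^n\big),\quad n\ge0,
\]
and the error
\[
\mathcal E_{n,L}(\lambda,z)=F_L(\lambda,z)-\sum_{j=0}^{n-1}(-\lambda)^ja_{j,L}(z).
\]
In \cite{FHK26} the coefficient $a_{j,L}(z)$ is called $\ntr\Im T_{j,L}[z]$. It is multiplied there by $\lambda^j$, whereas the resolvent identity gives $(-\lambda)^j$. All three quantities change sign under $z\mapsto\bar z$, so statements at $E-i\eta$ follow from those at $E+i\eta$.

The first result contains \cite[Theorems 2.6 and 2.9]{FHK26}. The dilation analyticity of $B$ assumed there is not needed.

\begin{theorem}\label{thm:coeff}
For $n\ge0$ and $z\in\C\setminus[0,\infty)$ the limit $a_n(z)=\lim_{L\to\infty}a_{n,L}(z)$ exists. The restriction of $a_n$ to $\{\Im z>0\}$ extends continuously to $\{\Im z>0\}\cup(0,\infty)$. In particular, $a_n(E\pm i0^+)$ exists for every $E>0$.
\end{theorem}

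From now on $I\subset(0,\infty)$ is a compact interval. For $0<\eta\le1$ we set
\[
\ell=1+\ln(1+\eta^{-1}),\qquad \kappa=\ell+\frac1{L\eta},
\]
so that $1\le\kappa\le3/\eta$. Unless stated otherwise, constants may depend on $d$, $B$, $I$, the law of the weights, and fixed parameters such as $n,k,N,\epsilon$. They do not depend on $L$, $\lambda$, $\eta$ or $E\in I$. The second result is the error estimate.

\begin{theorem}\label{thm:error}
Assume $m_1=0$ and let $n\ge2$. There is a constant $C$ such that for all $L\ge1$, $\lambda\ge0$, $E\in I$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:main}
|\mathcal E_{n,L}(\lambda,E\pm i\eta)|\le\frac C\eta\Big(\frac{\lambda^2\kappa}\eta\Big)^{n/2}.
\end{equation}
\end{theorem}

The next corollary is \cite[Theorem 2.10]{FHK26} with a corrected range of $L$.

\begin{corollary}\label{cor:original}
Assume $m_1=0$. The following holds uniformly in $E\in I$.
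\begin{itemize}
\item[(a)] For each $n\ge1$ there is a constant $K$ such that
\begin{equation}\label{eq:a}
|\mathcal E_{n,L}(\lambda,E\pm i\eta)|\le K\Big(\frac{\lambda^2}\eta\Big)^{n/2}\langle\lambda\rangle\langle\eta^{-1}\rangle\,\ell^{\,n}\,\eta^{-3/2}
\end{equation}
for $\lambda\ge0$, $\eta\in(0,1]$ and $L\ge\max\{1,\eta^{3/n-1}\}$.
\item[(b)] Let $\epsilon\in(0,2)$, $N>0$ and $n=\lceil(20+4N)/\epsilon\rceil+1$. Then
\begin{equation}\label{eq:b}
|\mathcal E_{n,L}(\lambda,E\pm i\lambda^{2-\epsilon})|\le C\lambda^N
\end{equation}
for $\lambda\in(0,1]$ and $L\ge\max\{1,\lambda^{3\epsilon/2-2}\}$.
\end{itemize}
\end{corollary}

Both conditions on $L$ hold if $L\ge|\Im z|^{-1}$. The condition in (a) reduces to $L\ge1$ for $n\le3$. For larger $n$ it cannot be replaced by $L\ge L_0$, as the following example shows. The example satisfies the assumptions of \cite[Theorem 2.10]{FHK26}.

\begin{proposition}\label{prop:counter}
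Let $B(x)=e^{-|x|^2}$ and let $v_\gamma=\pm1$ with equal probability. Fix any $L\ge1$ and let $E=1/(2L^2)$. If $n\ge4$, there is no $K$ for which \eqref{eq:a} holds for all $\lambda,\eta\in(0,1]$. If $\epsilon\in(0,1)$ and $N>0$, the left side of \eqref{eq:b} tends to infinity as $\lambda\downarrow0$.
\end{proposition}

\begin{remark}
The discrepancy comes from \cite[Lemma E.3 and Proposition E.5]{FHK26}, where a lattice sum of $|\nu(p)-z|^{-1}$ is bounded by a multiple of $\ell$ for all $L\ge1$. A single lattice point with $\nu(p)=E$ already contributes a multiple of $L^{-d}\eta^{-1}$. The applications in Sections 3 and 4 of that paper take $L\to\infty$ at fixed $\eta$, so Corollary \ref{cor:original} provides the error estimate they require.
\end{remark}

\section{Asymptotic Expansion}\label{sec:asymp}

We first draw the consequences of the two theorems.

\begin{proof}[Proof of Corollary \ref{cor:original}]
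(a) For $n\ge2$ the condition on $L$ gives $\kappa\le2\ell\eta^{-3/n}$, and \eqref{eq:a} follows from \eqref{eq:main}. For $n=1$, note that $a_{1,L}=0$ because $\E V=0$. Hence $|\mathcal E_{1,L}|=|\mathcal E_{2,L}|\le C\lambda^2\eta^{-3}$, which again implies \eqref{eq:a}.

(b) With $\eta=\lambda^{2-\epsilon}$ we have $\kappa\le C\lambda^{-\epsilon/2}$. So the right side of \eqref{eq:main} is at most $C\lambda^{\epsilon n/4-2}\le C\lambda^N$.
\end{proof}

We now obtain the small $\lambda$ expansion of \cite[Corollary 3.1]{FHK26} for every Schwartz profile.

\begin{corollary}
Assume $m_1=0$, and let $\epsilon\in(0,2)$ and $N\in\N$. For $\lambda\in(0,1]$, $E\in I$ and $z=E\pm i\lambda^{2-\epsilon}$,
\[
\limsup_{L\to\infty}\Big|F_L(\lambda,z)-\sum_{j=0}^{N-1}(-\lambda)^ja_j(z)\Big|\le C\lambda^N .
\]
\end{corollary}

\begin{proof}
Let $L\to\infty$ in \eqref{eq:b}. By Theorem \ref{thm:coeff} each $a_j$ is bounded on $I\pm i(0,1]$, so the terms with $N\le j<n$ are $O(\lambda^N)$.
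\end{proof}

\section{Moments of the Potential}\label{sec:moments}

Let $\mathcal A_n$ be the set of partitions of $\{1,\dots,n\}$. The following formula is standard.

\begin{lemma}\label{lem:poisson}
Let $w$ be a polynomial and let $f_1,\dots,f_n$ be bounded and measurable on $\Lambda_L$. Then
\[
\E\prod_{j=1}^n\sum_{\gamma=1}^Mw(v_\gamma)f_j(y_\gamma)=\sum_{A\in\mathcal A_n}\prod_{a\in A}\Big(\E\big[w(v_1)^{|a|}\big]\int_{\Lambda_L}\prod_{j\in a}f_j(y)\,dy\Big).
\]
\end{lemma}

\begin{proof}
Multiply out, and sort the tuples $(\gamma_1,\dots,\gamma_n)$ by the partition that records which entries coincide. A partition with $l$ blocks arises from $M(M-1)\cdots(M-l+1)$ tuples. This number has mean $L^{dl}$, which cancels the normalization of the $l$ independent positions.
\end{proof}

If each $|f_j|$ has the form $|B_\#(x_j-\cdot)|$, the integral for a block $a$ is bounded by $\|B\|_1\|B\|_\infty^{|a|-1}$. Hence the functions
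\begin{equation}\label{eq:defW}
\Phi_L(x_1,\dots,x_n)=\E\prod_{j=1}^nV(x_j),\qquad W=\sum_{\gamma=1}^M(v_\gamma^2+m_2)|B_\gamma|
\end{equation}
satisfy, uniformly in $L$ and in the spatial variables,
\begin{equation}\label{eq:moments}
|\Phi_L|\le C_n,\qquad \E V(x)^{2k}\le C_k,\qquad \E W(x)^k\le C_k.
\end{equation}
We regard $V$ as a periodic function on $\R^d$. Then $\Phi_L$ is invariant under a common translation of its arguments, and
\begin{equation}\label{eq:Phi}
\lim_{L\to\infty}\Phi_L(x)=\Phi(x):=\sum_{A\in\mathcal A_n}\prod_{a\in A}m_{|a|}\int_{\R^d}\prod_{j\in a}B(x_j-y)\,dy .
\end{equation}
Indeed, choose $i\in a$. By periodicity the finite volume integral for the block $a$ equals $\int_{\Lambda_L}B(u)\prod_{j\in a\setminus\{i\}}B_\#(u+x_j-x_i)\,du$, and dominated convergence applies.

\section{Infinite Volume Limit of the Coefficients}\label{sec:limit}

In this section we prove the first assertion of Theorem \ref{thm:coeff}. For $n=0$, \eqref{eq:riemann} gives
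\begin{equation}\label{eq:a0}
a_0(z)=\int_{\R^d}\Im\frac1{\nu(p)-z}\,dp=c_d\int_0^\infty\Im\frac1{u-z}\,u^{d/2-1}\,du .
\end{equation}
For $n\ge1$ we have $a_{n,L}=\Im t_{n,L}$, where $t_{n,L}(z)=\E\ntr R(VR)^n$ is holomorphic on $\C\setminus[0,\infty)$.

Let $g_z$ and $h_z$ be the inverse Fourier transforms on $\R^d$, with kernel $e^{2\pi ip\cdot x}$, of $(\nu-z)^{-1}$ and $(\nu-z)^{-2}$. Let
\[
h_{z,L}(x)=\int_{\Lambda_L^*}e^{2\pi ip\cdot x}(\nu(p)-z)^{-2}dp,\qquad \delta=\operatorname{dist}(z,[0,\infty)).
\]
For $z$ in a bounded set we have $|\nu(p)-z|\ge c\,\delta\langle p\rangle^2$. By \eqref{eq:riemann}, $h_{z,L}\to h_z$ pointwise, and
\begin{equation}\label{eq:h}
\|h_{z,L}\|_\infty+\|h_z\|_\infty\le C\delta^{-2}.
\end{equation}
Since $\langle x\rangle^{-2}\in L^2(\R^d)$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:g}
\|g_z\|_1\le C\|\langle x\rangle^2g_z\|_2\le C\|(1-\Delta_p)(\nu-z)^{-1}\|_2\le C\delta^{-3}.
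\end{equation}

\begin{lemma}
For $n\ge1$ the functions $t_{n,L}$ converge on $\C\setminus[0,\infty)$ to the holomorphic function
\begin{equation}\label{eq:t}
t_n(z)=\int_{(\R^d)^{n-1}}\Phi(x)\,h_z(x_n)\prod_{j=1}^{n-1}g_z(x_j-x_{j+1})\,dx_2\cdots dx_n,\qquad x_1=0 .
\end{equation}
For $n=1$ there is no integration.
\end{lemma}

\begin{proof}
On periodic functions $R$ is convolution over $\R^d$ with $g_z$, since both operators are bounded and they agree on each $\varphi_p$. By the translation invariance of $\Phi_L$,
\[
\E\langle\varphi_p,V(RV)^{n-1}\varphi_p\rangle=\int\Phi_L(x)\,e^{2\pi ip\cdot x_n}\prod_{j=1}^{n-1}g_z(x_j-x_{j+1})\,dx_2\cdots dx_n,\qquad x_1=0.
\]
Multiply by $L^{-d}(\nu(p)-z)^{-2}$ and sum over $p$. This shows that $t_{n,L}(z)$ is given by \eqref{eq:t} with $\Phi_L$ and $h_{z,L}$ in place of $\Phi$ and $h_z$. By \eqref{eq:moments}, \eqref{eq:Phi}, \eqref{eq:h} and \eqref{eq:g}, dominated convergence gives the limit. The same bounds show that the $t_{n,L}$ are locally bounded uniformly in $L$, so $t_n$ is holomorphic by Vitali's theorem.
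\end{proof}

\section{Boundary Values of the Coefficients}\label{sec:boundary}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
It remains to construct the continuous extension. For $n=0$ it exists because \eqref{eq:a0} is the Poisson integral of a function that is continuous on $(0,\infty)$ and integrable against $\langle u\rangle^{-2}$.

Let $n\ge1$ and $z=E+i\eta$ with $E\in I$ and $0<\eta\le1$. For $s>0$ we have $g_{s^2z}(x)=s^{d-2}g_z(sx)$ and $h_{s^2z}(x)=s^{d-4}h_z(sx)$. Taking $s=e^\theta$ and rescaling the variables in \eqref{eq:t}, we obtain
\begin{equation}\label{eq:scale}
t_n(e^{2\theta}z)=e^{(d-2n-2)\theta}\int\Phi(e^{-\theta}x)\,h_z(x_n)\prod_{j=1}^{n-1}g_z(x_j-x_{j+1})\,dx_2\cdots dx_n .
\end{equation}
In $\Phi(e^{-\theta}x)$ the integral for a block $a$ equals
\[
e^{-d\theta}\int_{\R^d}\prod_{j\in a}B\big(e^{-\theta}(x_j-y)\big)\,dy .
\]
A derivative in $\theta$ of one factor replaces $B$ by the Schwartz function $-x\cdot\nabla B$. Estimating one factor in $L^1$ and the others in $L^\infty$, we see that each $\theta$-derivative of $\Phi(e^{-\theta}x)$ is bounded uniformly in $x$ and $|\theta|\le1$.

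We may therefore differentiate \eqref{eq:scale} $k$ times at $\theta=0$. By \eqref{eq:h} and \eqref{eq:g} this yields $|(z\partial_z)^kt_n(z)|\le C_k\eta^{1-3n}$, with an exponent that does not depend on $k$. As $|z|$ is bounded away from zero, it follows that
\begin{equation}\label{eq:alpha}
|t_n^{(k)}(E+i\eta)|\le C_k\,\eta^{-\alpha}\quad\text{for all }k\ge0
\end{equation}
holds with $\alpha=3n-\frac12$. Now use
\[
t_n^{(k)}(E+i\eta)=t_n^{(k)}(E+i)-i\int_\eta^1t_n^{(k+1)}(E+iu)\,du .
\]
If \eqref{eq:alpha} holds with some $\alpha>1$, this identity shows that it holds with $\alpha-1$. If it holds with $\alpha=\frac12$, it holds with $\alpha=0$. After $3n$ steps we find that $t_n'$ is bounded on $I+i(0,1]$. So $t_n$ is Lipschitz there and extends continuously to $I$. Since $I$ is arbitrary and $a_n=\Im t_n$, the proof is complete.
\end{proof}

\section{Asymptotic Error Estimate}\label{sec:error}

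In this section we prove Theorem \ref{thm:error}. Of the profile we use only that $B\in L^1\cap L^\infty$. For a random operator $A$ and $1\le q<\infty$ let
\[
\nrm A_q=\big(\E\ntr|A|^q\big)^{1/q}.
\]
We quote two standard trace inequalities. The first is H\"older's inequality for Schatten norms \cite[Theorem 2.8]{Sim05}. Combined with H\"older's inequality for $\E$, it reads
\[
\nrm{A_1\cdots A_m}_q\le\prod_{j=1}^m\nrm{A_j}_{q_j},\qquad \frac1q=\sum_{j=1}^m\frac1{q_j}.
\]
Further factors may be estimated by a deterministic bound on their operator norm. The second is the trace inequality of Lieb and Thirring \cite{LT76,Ara90}: for bounded operators $A,Q\ge0$ and $k\in\N$,
\begin{equation}\label{eq:LT}
\tr(AQA)^k\le\tr A^kQ^kA^k .
\end{equation}

Assume $m_1=0$, and fix $z=E+i\eta$ with $E\in I$ and $0<\eta\le1$. We put $\rho=|R|^{1/2}$, so that $R=\rho U\rho$ with a unitary function $U$ of $H_0$. Define
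\[
A_\gamma=\rho B_\gamma\rho,\qquad X=\rho V\rho=\sum_{\gamma=1}^Mv_\gamma A_\gamma,\qquad S=\sum_{\gamma=1}^M(v_\gamma^2+m_2)A_\gamma^2 .
\]
The $A_\gamma$ are self-adjoint, and their Hilbert--Schmidt norms are at most $\|B\|_\infty$ times that of $R$. Hence all expectations below are finite.

The first lemma is a noncommutative Khintchine inequality, proved as in \cite[Section 7]{Mac14}. It is the only step of the proof that uses $m_1=0$.

\begin{lemma}\label{lem:khintchine}
For integers $k\ge2$ we have $\nrm X_{2k}^2\le k\nrm S_k$.
\end{lemma}

\begin{proof}
For real $x,y$, the convexity of $u\mapsto u^{2k-2}$ gives
\[
(x-y)(x^{2k-1}-y^{2k-1})=(2k-1)(x-y)\int_y^xu^{2k-2}du\le k(x-y)^2(x^{2k-2}+y^{2k-2}).
\]
Let $Y$ be self-adjoint and Hilbert--Schmidt. Choose orthonormal eigenbases with $Xe_i=x_ie_i$ and $Yf_j=y_jf_j$, so that $\langle e_i,(X-Y)f_j\rangle=(x_i-y_j)\langle e_i,f_j\rangle$. Multiply the inequality for $x_i,y_j$ by $|\langle e_i,f_j\rangle|^2$ and sum over $i,j$. The result is
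\begin{equation}\label{eq:meanvalue}
\tr\big[(X-Y)(X^{2k-1}-Y^{2k-1})\big]\le k\tr\big[(X-Y)^2(X^{2k-2}+Y^{2k-2})\big].
\end{equation}

Fix $M$, the positions, and an index $\gamma$, and let $\E_v$ denote the expectation over the weights. Let $Y$ be obtained from $X$ by replacing $v_\gamma$ with an independent copy $v_\gamma'$. Then $X-Y=(v_\gamma-v_\gamma')A_\gamma$, and the pairs $(X,Y)$ and $(Y,X)$ have the same law. Since $v_\gamma'$ is centred and independent of $X$, this symmetry and \eqref{eq:meanvalue} give
\begin{align*}
\E_v\tr\big[v_\gamma A_\gamma X^{2k-1}\big]&=\E_v\tr\big[(X-Y)X^{2k-1}\big]\\
&=\tfrac12\E_v\tr\big[(X-Y)(X^{2k-1}-Y^{2k-1})\big]\\
&\le k\,\E_v\tr\big[(X-Y)^2X^{2k-2}\big]
=k\,\E_v\tr\big[(v_\gamma^2+m_2)A_\gamma^2X^{2k-2}\big].
\end{align*}
Sum over $\gamma$ and average over the remaining variables. By H\"older's inequality,
\[
\nrm X_{2k}^{2k}\le k\,\E\ntr\big[SX^{2k-2}\big]\le k\nrm S_k\nrm X_{2k}^{2k-2}.\qedhere
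\]
\end{proof}

The second lemma shows that $X$, although it contains two factors $\rho$, costs only one.

\begin{lemma}\label{lem:factors}
For integers $k\ge2$,
\[
\nrm{\rho V}_{2k}\le C\nrm\rho_{2k},\qquad \nrm X_{2k}\le C\kappa^{1/2}\nrm\rho_{2k}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be $V^2$ or the potential $W$ of \eqref{eq:defW}. The number $\langle\varphi_p,Q^k\varphi_p\rangle=L^{-d}\int_{\Lambda_L}Q^k$ has bounded expectation by \eqref{eq:moments}. Since $\rho$ is diagonal in the basis $(\varphi_p)$, \eqref{eq:LT} gives $\E\ntr(\rho Q\rho)^k\le C\ntr\rho^{2k}$, that is,
\begin{equation}\label{eq:positive}
\nrm{\rho Q\rho}_k\le C\nrm\rho_{2k}^2 .
\end{equation}
For $Q=V^2$ this is the first assertion.

For the second, let $\psi\in L^2(\Lambda_L)$ and $f=B_\gamma\psi$. In the following sum we use Parseval's identity where $|\nu(p)-E|>1$. For the other $p$ we use $|\langle\varphi_p,f\rangle|^2\le L^{-d}\|f\|_1^2$ and Lemma \ref{lem:sum}. Thus
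\begin{align*}
\langle f,|R|f\rangle=\sum_{p\in\Lambda_L^*}\frac{|\langle\varphi_p,f\rangle|^2}{|\nu(p)-z|}
&\le\|f\|_2^2+C\kappa\|f\|_1^2\\
&\le\big(\|B\|_\infty+C\kappa\|B\|_1\big)\langle\psi,|B_\gamma|\psi\rangle,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. In other words,
\[
B_\gamma\rho^2B_\gamma\le C\kappa|B_\gamma|,\qquad\text{and hence}\qquad 0\le S\le C\kappa\,\rho W\rho .
\]
By the min-max principle $\nrm S_k\le C\kappa\nrm{\rho W\rho}_k$. Now apply Lemma \ref{lem:khintchine}, and \eqref{eq:positive} with $Q=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
For $m\ge1$ we have
\[
(RV)^m=\rho\,U\,(XU)^{m-1}\,(\rho V).
\]
Apart from the unitaries there are $k=m+1$ factors, and we estimate each of them in $\nrm\cdot_{2k}$. H\"older's inequality and Lemmas \ref{lem:factors} and \ref{lem:sum} give
\begin{equation}\label{eq:chain}
\nrm{(RV)^m}_2^2\le C\kappa^{m-1}\nrm\rho_{2k}^{2k}=C\kappa^{m-1}\int_{\Lambda_L^*}\frac{dp}{|\nu(p)-z|^{m+1}}\le C\Big(\frac\kappa\eta\Big)^m .
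\end{equation}
Next we apply $G=R-\lambda RVG$ exactly $n-1$ times, and then $G=R-\lambda GVR$ once:
\[
G=\sum_{j=0}^{n-1}(-\lambda)^jR(VR)^j+(-\lambda)^n(RV)^{n-1}G\,VR .
\]
We have $\|G\|\le\eta^{-1}$, and $\nrm{VR}_2=\nrm{R^*V}_2=\nrm{RV}_2$ because $R$ is normal. Hence \eqref{eq:chain} with $m=n-1$ and $m=1$ yields
\[
|\mathcal E_{n,L}(\lambda,z)|\le\frac{\lambda^n}\eta\,\nrm{(RV)^{n-1}}_2\,\nrm{RV}_2\le\frac C\eta\Big(\frac{\lambda^2\kappa}\eta\Big)^{n/2}.\qedhere
\]
\end{proof}

\appendix

\section{Estimates on Lattice Sums}

\begin{lemma}\label{lem:sum}
Let $L\ge1$, $k\ge2$, and $z=E+i\eta$ with $E\in I$ and $0<\eta\le1$. Then
\[
\int_{\Lambda_L^*}\frac{1_{\{|\nu(p)-E|\le1\}}}{|\nu(p)-z|}\,dp\le C\kappa,\qquad
\int_{\Lambda_L^*}\frac{dp}{|\nu(p)-z|^k}\le C\kappa\,\eta^{1-k}.
\]
\end{lemma}

\begin{proof}
For $0<s\le1$ let $\mathcal N(s)=L^{-d}\#\{p\in\Lambda_L^*:|\nu(p)-E|\le s\}$. The cubes of side $1/L$ centred at these points have disjoint interiors. They lie in the shell $\{|\nu-E|\le s+C/L\}$, because $\nu$ is Lipschitz on bounded sets. Since $I$ is a compact subset of $(0,\infty)$, comparing volumes gives $\mathcal N(s)\le C(s+1/L)$.

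For $u=|\nu(p)-E|\le1$ we have
\[
\frac1{|\nu(p)-z|}\le\frac1{\max\{u,\eta\}}=1+\int_\eta^11_{\{u\le s\}}\frac{ds}{s^2}.
\]
So the first sum is at most $\mathcal N(1)+\int_\eta^1\mathcal N(s)s^{-2}ds\le C\kappa$.

In the second sum, the points with $|\nu(p)-E|\le1$ contribute at most $\eta^{1-k}$ times the first sum. At the other points $|\nu(p)-z|^{-k}\le|\nu(p)-E|^{-2}\le C\langle p\rangle^{-4}$, and \eqref{eq:riemann} applies.
\end{proof}

\section{Resonant Energies in a Fixed Box}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
In this proof $L$ is fixed, constants may depend on it, and $z=E+i\eta$. Since $V$ and $-V$ have the same law, $a_{j,L}=0$ for odd $j$. In particular, the sign convention in the expansion plays no role.

Let $P$ be the projection onto $\ker(H_0-E)$. Its range contains $\varphi_p$ with $p=(1/L,0,\dots,0)$. The Hilbert--Schmidt norm of $R-i\eta^{-1}P$ stays bounded as $\eta\downarrow0$. Hence for even $j\ge2$,
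\begin{equation}\label{eq:resonant}
a_{j,L}(z)=(-1)^{j/2}c_j\,\eta^{-j-1}+O(\eta^{-j}),\qquad c_j=\E\ntr(PVP)^j .
\end{equation}
On the event $M=1$ we have $\langle\varphi_p,V\varphi_p\rangle=\pm L^{-d}\int_{\Lambda_L}B\ne0$, so $c_j>0$. Moreover, Theorem \ref{thm:error} and $\kappa\le3/\eta$ give
\begin{equation}\label{eq:crude}
\eta\,|\mathcal E_{j,L}|\le C_j(\lambda/\eta)^j,\qquad j\ge2 .
\end{equation}

Let $n\ge4$, and let $m$ be the even one of $n$ and $n+1$. Then $\mathcal E_{n,L}=\lambda^ma_{m,L}+\mathcal E_{m+1,L}$. Put $\lambda=\sigma\eta$ with a small fixed $\sigma>0$. By \eqref{eq:resonant} and \eqref{eq:crude},
\[
\liminf_{\eta\downarrow0}\eta\,|\mathcal E_{n,L}|\ge c_m\sigma^m-C_{m+1}\sigma^{m+1}>0 .
\]
But $\eta$ times the right side of \eqref{eq:a} is $O(\eta^{(n-3)/2}\ell^n)$, which tends to zero. This proves the first claim.

For the second, let $n$ be as in Corollary \ref{cor:original}(b), and let $\eta=\lambda^{2-\epsilon}$ with $\epsilon<1$. Then $\lambda/\eta\to\infty$ as $\lambda\downarrow0$. Let $m\ge4$ be the largest even integer below $n$. We have $\mathcal E_{n,L}=\mathcal E_{2,L}-\sum_{j=2}^m\lambda^ja_{j,L}$. By \eqref{eq:resonant} and \eqref{eq:crude} the term $j=m$ dominates, so
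\[
|\mathcal E_{n,L}|=(c_m+o(1))\,\eta^{-1}(\lambda/\eta)^m\longrightarrow\infty.\qedhere
\]
\end{proof}

\end{document}
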